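\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\Ball}{\mathcal B}
\newcommand{\Nb}{\mathcal N}
\newcommand{\bB}{\mathbf B}
\newcommand{\bw}{\mathbf w}

\title{A necessary and sufficient condition for the smoothing bounds of
rough differential equations driven by fractional Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
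We determine the vector fields for which a driftless equation driven by a fractional Brownian motion with parameter $H>1/4$ satisfies the Kusuoka--Stroock derivative bounds, uniformly or locally uniformly in space. The bounds hold if and only if every Lie bracket is a combination, with bounded coefficients, of a fixed finite family of brackets. This condition is strictly weaker than Kusuoka's condition UFG. It remains sufficient when a drift is added.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $B$ be a $d$-dimensional fractional Brownian motion with Hurst parameter $H\in(1/4,1)$, and let $V_0,\dots,V_d$ be vector fields on $\R^n$ of class $C_b^\infty$, that is, bounded together with all their derivatives. This paper concerns the equation
\begin{equation}\label{sde}
X^x_t=x+\int_0^tV_0(X^x_s)\,ds+\sum_{i=1}^d\int_0^tV_i(X^x_s)\,dB^i_s,
\end{equation}
in the sense of rough paths \cite{CQ,FV}. For $H=1/2$ it is a Stratonovich equation.

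Under H\"ormander's condition the law of $X_t^x$ has a smooth density, by the work of Baudoin and Hairer \cite{BH}, Cass and Friz \cite{CF}, Hairer and Pillai \cite{HP}, and Cass, Hairer, Litterer and Tindel \cite{CHLT}. The small time behavior of this density is studied by Geng, Ouyang and Tindel \cite{GOT} and, with a drift, by Inahama and Naganuma \cite{IN}.

Even if there is no density, the operator
\[
P_tf(x)=\E\big(f(X_t^x)\big)
\]
may regularize in the directions of the Lie brackets. Let $\A_1$ be the set of words in the letters $0,\dots,d$ whose first letter is not $0$. We write $|I|$ for the length of a word, $\ast$ for concatenation, and $\A_1(l)=\{I\in\A_1:|I|\le l\}$. Set
\[
V_{[i]}=V_i,\qquad V_{[I\ast i]}=[V_{[I]},V_i],\qquad
\|I\|=H\cdot\#\{\text{nonzero letters of }I\}+\#\{\text{zeros of }I\}.
\]
Kusuoka's condition UFG asks that, for some $l$,
\begin{equation}\label{fg}
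V_{[I]}=\sum_{J\in\A_1(l)}\omega_I^J\,V_{[J]},\qquad I\in\A_1,
\end{equation}
with coefficients $\omega_I^J\in C_b^\infty(\R^n)$. The following result goes back to Kusuoka and Stroock \cite{KS}; see \cite{CO} for the long time behavior in the Brownian case.

\begin{theorem}[Kusuoka \cite{Ku}; Baudoin, Ouyang and Zhang \cite{BOZ}]\label{known}
Assume UFG, and assume that $H=1/2$ or that $V_0=0$. For $x\in\R^n$ and $I_1,\dots,I_k\in\A_1$ there is a constant $C$ such that
\[
|V_{[I_1]}\cdots V_{[I_k]}P_tf(x)|\le Ct^{-(\|I_1\|+\dots+\|I_k\|)}\|f\|_\infty,\qquad t\in(0,1],\ f\in C_b^\infty.
\]
\end{theorem}

Our aim is to find the exact hypothesis for these bounds. It is the following one.

\begin{assumption}[Bounded finite generation, BFG, on a set $U\subset\R^n$]\label{BFG}
For some $l\ge1$, the relations \eqref{fg} hold on $U$ with coefficients $\omega_I^J$ each of which is bounded on $U$. No regularity of the coefficients is required.
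\end{assumption}

For a set $E\subset\R^n$ let $E_\varepsilon$ be its open $\varepsilon$-neighborhood. The cases to keep in mind are $E=\R^n$ and $E=\{x\}$.

\begin{theorem}[Characterization]\label{main}
Let $H\in(1/4,1)$, $V_0=0$ and $E\subset\R^n$. The following are equivalent.
\begin{enumerate}
\item[(i)] BFG holds on $E_\varepsilon$ for some $\varepsilon>0$.
\item[(ii)] There are $\varepsilon>0$ and constants $C_k$ such that, for all $k\ge1$ and $1\le i_1,\dots,i_k\le d$,
\[
|V_{i_1}\cdots V_{i_k}P_tf(x)|\le C_kt^{-Hk}\|f\|_\infty,\qquad x\in E_\varepsilon,\ t\in(0,1],\ f\in C_b^\infty.
\]
\end{enumerate}
\end{theorem}

The direct implication holds in a stronger form.

\begin{theorem}[Equations with drift]\label{direct}
Let $H\in(1/4,1)$, let $V_0$ be arbitrary, and assume BFG on $E_\varepsilon$. For $p>1$ and $I_1,\dots,I_k\in\A_1$ there is a constant $C$ such that
\begin{equation}\label{bound}
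|V_{[I_1]}\cdots V_{[I_k]}P_tf(x)|\le C\,(t\wedge1)^{-(\|I_1\|+\dots+\|I_k\|)}\big(P_t|f|^p(x)\big)^{1/p}
\end{equation}
for all $x\in E_{\varepsilon/2}$, $t>0$ and $f\in C_b^\infty$.
\end{theorem}

Theorem \ref{direct} contains both cases of Theorem \ref{known}. It allows a drift for every $H$, and its constant is uniform in $x$ and $t$. Its hypothesis is local and strictly weaker than UFG (Example \ref{ex1}). In particular, for arbitrary $C_b^\infty$ vector fields the bounds hold near each point of an open dense set (Corollary \ref{generic}).

To our knowledge, the implication (ii)$\Rightarrow$(i) is new even for Brownian motion. It shows that property (ii) does not depend on $H$. A result in a similar spirit, for second order Riesz transforms on Lie groups of polynomial growth, is due to ter Elst, Robinson and Sikora \cite{ERS}. The restriction $V_0=0$ cannot be removed from this implication (Example \ref{ex3}), and we do not characterize the bounds in the presence of a drift.

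Several tools are borrowed. The linear system for the transported brackets, its rescaling, and the iterated integration by parts come from \cite{Ku,BOZ}. The charts of Lemma \ref{chart} are a version of the canonical coordinates of Nagel, Stein and Wainger \cite{NSW}, Tao and Wright \cite{TW}, and Stovall and Street \cite{SS}. Bracket relations whose coefficients need not be continuous across orbits appear in the work of Montanari and Morbidelli \cite{MM}. Localization by a Besov norm of the rough path is a known device, see for instance \cite{IN}.

Section 2 collects the facts that we need on rough paths. In Section 3 we construct the charts and prove a non-degeneracy statement for iterated integrals, which takes the place of Norris' lemma. Sections 4 and 5 contain the integration by parts formula and the proof of Theorem \ref{direct}. The converse, which is the main part of the paper, is proved in Section 6. There we show that a solution started near the boundary of a control ball moves inwards with at least polynomial probability. Together with (ii), this forces the singular values of the matrix of brackets to be doubling, and doubling gives finite generation.

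\section{Differential equations driven by fractional Brownian motions}

\subsection{Fractional Brownian motion}

Fix $\gamma$ with $1/4<\gamma<\min(H,1/3)$. A rough path is a geometric $\gamma$-H\"older rough path $\bw=(\bw^1,\bw^2,\bw^3)$ over $\R^d$, and $\|\bw\|$ is its homogeneous H\"older norm on $[0,1]$. We adjoin the time component $w^0_u=u$ when needed. The translation of $\bw$ by a smooth path $h$ is $T_h\bw$. It is continuous in $\bw$, and the iterated integrals of $T_{zh}\bw$ are polynomials in $z\in\R$ \cite[Section 9.4]{FV}.

The process $B$ has a canonical lift $\bB$, the norm $\|\bB\|$ has moments of all orders, and the lift of $B+h$ is $T_h\bB$ \cite[Chapter 15]{FV}. The lift $\bB^{(s)}$ of $(s^{-H}B_{su})_{u\in[0,1]}$ has a law that does not depend on $s>0$.

Fix a multiple $q_0$ of $12$ with $q_0(H-\gamma)>1$, and set
\[
\Theta(\bw)=\sum_{k=1}^3\iint_{0<u<v<1}\frac{|\bw^k_{u,v}|^{q_0/k}}{(v-u)^{q_0\gamma+2}}\,du\,dv.
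\]
Then $\Theta(\bB)$ has moments of all orders, $\Theta(T_{zh}\bB)$ is a polynomial in $z$ of degree at most $q_0$, and $\|\bw\|^{q_0}\le C\Theta(\bw)$ by the Besov--H\"older embedding \cite[Appendix A]{FV}.

\subsection{Cameron--Martin shifts}

Let $\D(a,b)$ be the set of paths $h:[0,\infty)\to\R^d$ with $h(0)=0$ and $\dot h\in C_c^\infty((a,b))$. For a step function $\phi$, the variance of $\int\phi\,dB$ is $c_H\int|\xi|^{1-2H}|\widehat\phi(\xi)|^2d\xi$. By the Cauchy--Schwarz inequality, each $h\in\D(0,\infty)$ is therefore a Cameron--Martin path, and
\begin{equation}\label{cmnorm}
\|h\|_{CM}^2\le C\int_\R|\xi|^{2H-1}\big|\widehat{\dot h}(\xi)\big|^2d\xi .
\end{equation}
The right side is unchanged when $h$ is replaced by $h^{[s]}=s^Hh(\cdot/s)$.

The Cameron--Martin formula and the Cauchy--Schwarz inequality give, for a measurable set $\Gamma$ of rough paths,
\begin{equation}\label{cm}
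\PP(T_h\bB\in\Gamma)^2\le e^{\|h\|_{CM}^2}\,\PP(\bB\in\Gamma),\qquad
\PP(\bB\in\Gamma)^2\le e^{\|h\|_{CM}^2}\,\PP(T_h\bB\in\Gamma).
\end{equation}
Let $\partial_hF=\frac{d}{dz}F(T_{zh}\bB)|_{z=0}$. If $F$ is continuously differentiable along $h$, and $F$ and $\partial_hF$ have moments of all orders, the same formula gives
\begin{equation}\label{gibp}
\E(\partial_hF)=\E(F\xi_h).
\end{equation}
Here $\xi_h$ is centered Gaussian with variance $\|h\|_{CM}^2$, and $\partial_{h'}\xi_h=\langle h,h'\rangle_{CM}$.

\subsection{Rough differential equations}

We use the following facts from \cite[Chapters 10 and 11]{FV}. Consider an equation with $C_b^\infty$ vector fields, driven on $[0,1]$ by a rough path of norm at most $M$. The solution is smooth in the starting point and under translations of the driver by finitely many given smooth paths. It is locally Lipschitz in the driver and in the vector fields. The constants depend only on $M$, on the given paths and on finitely many derivatives of the fields; five derivatives are enough for the Lipschitz estimate. The analogous statements hold for linear equations whose coefficients are $C_b^\infty$ functions of the solution. In particular, if the fields are multiplied by $r\le1$, the flow is within $Cr$ of the identity in $C^1$.

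If $\mathbf J_u$ is the Jacobian of the flow and $Z$ is a smooth vector field, then
\begin{equation}\label{var}
\partial_hX_1=\mathbf J_1\sum_{i=1}^d\int_0^1\mathbf J_u^{-1}V_i(X_u)\dot h^i_u\,du,\qquad
d\big(\mathbf J_u^{-1}Z(X_u)\big)=-\sum_{i=0}^d\mathbf J_u^{-1}[Z,V_i](X_u)\,dw^i_u.
\end{equation}

Finally, for fixed $t$, the derivatives of $X_t^x$ with respect to $x$ and along paths of $\D(0,\infty)$ have moments of all orders, uniformly in $x$. For the Jacobian and its inverse this is the theorem of Cass, Litterer and Lyons \cite{CLL}, and the higher derivatives follow by variation of constants (see also \cite{CHLT}). Thus $P_tf$ is smooth for $f\in C_b^\infty$.

\section{Basic estimates}

\subsection{Charts adapted to a frame}

A \emph{frame} is a finite family $Y=(Y_1,\dots,Y_q)$ of $C_b^\infty$ vector fields that spans $\R^n$ at every point. We write $u\cdot Y=\sum_au_aY_a$, and $e^W$ for the time one flow of a vector field $W$. Put
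\[
G=\sum_aY_aY_a^T,\qquad \langle Z,Z'\rangle_Y=Z^TG^{-1}Z'.
\]
Then $Z=\sum_a\langle Z,Y_a\rangle_YY_a$, and the unit ball of $|\cdot|_Y$ at $y$ is $\{u\cdot Y(y):|u|\le1\}$. Taking the Lie derivative of $G^{-1}$ along any vector field $W$, we get
\begin{equation}\label{lie}
\begin{split}
W\langle Z,Z'\rangle_Y={}&\langle[W,Z],Z'\rangle_Y+\langle Z,[W,Z']\rangle_Y\\
&-\sum_a\Big(\langle Z,[W,Y_a]\rangle_Y\langle Y_a,Z'\rangle_Y+\langle Z,Y_a\rangle_Y\langle[W,Y_a],Z'\rangle_Y\Big).
\end{split}
\end{equation}
So bounds on brackets give bounds on the derivatives of these scalar products along the vector fields. This is the reason why BFG needs no regularity.

\begin{lemma}\label{chart}
Let $x\in\R^n$ and $N\ge0$. Assume that all brackets of at most $N+2$ elements of $Y$ satisfy $|\cdot|_Y\le M$ on the set $O=\{e^{u\cdot Y}x:|u|\le1\}$. Let $\iota$ be an isometry of $\R^n$ onto the orthogonal complement of the kernel of $u\mapsto u\cdot Y(x)$, and set
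\[
W_v=(\iota v)\cdot Y,\qquad\Phi(v)=e^{W_v}x.
\]
There are $c_0\in(0,1)$, depending only on $n$, $q$ and the bound for the $[Y_a,Y_b]$, and $C=C(n,q,N,M)$, such that the following holds on $\{|v|<c_0\}$.
\begin{enumerate}
\item The map $\Phi$ is a local diffeomorphism. The pullbacks $\hat Y_a=\Phi^*Y_a$ satisfy $\|\hat Y_a\|_{C^N}\le C$ and $\frac12\mathrm{Id}\le\sum_a\hat Y_a\hat Y_a^T\le2\,\mathrm{Id}$.
\item If a smooth function $\phi$ and its iterated $Y$-derivatives up to order $N$ are bounded by $1$ on $O$, then $\|\phi\circ\Phi\|_{C^N}\le C$.
\item The vectors $Y_a^\sharp(v)=(\partial e^{W_v}(x))^{-1}Y_a(\Phi(v))$ satisfy $|Y_a^\sharp(v)|_Y\le2$, the norm being taken at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify the tangent space at $x$, normed by $|\cdot|_Y$, with $\R^n$ through the isometry $v\mapsto W_v(x)$. Then $\sum_aY_a(x)Y_a(x)^T=\mathrm{Id}$. With $c_{ab}^e=\langle[Y_a,Y_b],Y_e\rangle_Y$ we have
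\begin{equation}\label{radial}
\frac d{d\lambda}Y_b^\sharp(\lambda v)=\sum_{a,e}(\iota v)_a\,c_{ab}^e(\Phi(\lambda v))\,Y_e^\sharp(\lambda v).
\end{equation}
Hence $Y_b^\sharp(v)=Y_b(x)+O(|v|)$. By variation of constants, $\partial\Phi(v)=\partial e^{W_v}(x)Q(v)$, where
\[
Q(v)v'=\int_0^1(\iota v')\cdot Y^\sharp(\lambda v)\,d\lambda=v'+O(|v||v'|).
\]
For small $c_0$ the matrix $Q$ is invertible, and $\hat Y_b=Q^{-1}Y_b^\sharp=Y_b(x)+O(|v|)$. This proves everything except the $C^N$ bounds.

Suppose that the $\hat Y_a$ are bounded in $C^m$ for some $m<N$. We can write $\partial_{v_i}=\sum_a\theta_{ia}\hat Y_a$, with $\theta_{ia}$ a smooth function of the $\hat Y_b$, hence bounded in $C^m$. This gives statement 2 at order $m+1$. By \eqref{lie} it applies to the $c_{ab}^e$. Then \eqref{radial} bounds $Y^\sharp$ in $C^{m+1}$, and therefore also $Q$ and $\hat Y$. We conclude by induction.
\end{proof}

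\subsection{A determinant of iterated integrals}

Fix $\ell\ge2$ and let $\W=\{J\in\A_1:\|J\|\le\ell\}$. For a rough path $\bw$, let $(\bar\beta_I^J(u))_{I,J\in\W}$ solve
\begin{equation}\label{model}
d\bar\beta_I^J=-\sum_{i:\,I\ast i\in\W}\bar\beta^J_{I\ast i}\,dw^i,\qquad\bar\beta_I^J(0)=\delta_I^J.
\end{equation}
If $J=I\ast L$, then $\bar\beta_I^J(u)$ is, up to sign, the iterated integral of $\bw$ over $[0,u]$ indexed by the reversal of $L$. The other entries vanish. In particular $\det\bar\beta(u)=1$.

\begin{lemma}\label{det}
There are paths $g$ and $h_K$, $K\in\W$, in $\D(1/2,1)$, and an integer $D\ge1$, such that
\[
\Delta(\bw)=\det\Big(\sum_{i=1}^d\int_0^1\dot h_K^i(u)\,\bar\beta_i^J(u)\,du\Big)_{K,J\in\W}
\]
depends only on the increments of $\bw$ over $[1/2,1]$, and $z\mapsto\Delta(T_{zg}\bw)$ is a monic polynomial of degree $D$ for every $\bw$.
\end{lemma}

\begin{proof}
Let $N=\max_{J\in\W}|J|$, and let $T$ be the tensor algebra over $\R^{d+1}$ truncated at level $N$. Let $\Sigma\subset T$ be the set of signatures over $[0,a]$, with time adjoined, of the paths in $\D(0,a)$, for $0<a<1/(2\dim T)$. The closure of $\Sigma$ contains
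\[
\exp(a_1(e_0+b_1))\cdots\exp(a_N(e_0+b_N))
\]
for all $b_i\in\R^d$ and all small $a_i>0$. This is a polynomial in the $a_i$ in which $a_1\cdots a_m$ has the coefficient $(e_0+b_1)\otimes\dots\otimes(e_0+b_m)$. Hence $\Sigma$ spans $T$, and so does $S\Sigma$ for every invertible $S\in T$.

Starting at time $1/2$, we can therefore concatenate at most $\dim T$ such paths, each of which enlarges the span of the signatures already reached. We obtain $g\in\D(1/2,1)$ whose signatures over $[1/2,u]$, $u\le1$, span $T$. In other words, its iterated integrals of order at most $N$ are linearly independent functions of $u$.

Let $\bar\beta(1/2,u)$ solve \eqref{model} with initial time $1/2$. For $\bw=g$, the $\R^d$-valued functions $u\mapsto(\bar\beta_i^J(1/2,u))_{1\le i\le d}$, $J\in\W$, are linearly independent. We take the $\dot h_K$ to be a dual family of test functions.

For any $\bw$ we have $\bar\beta(u)=\bar\beta(1/2,u)\bar\beta(1/2)$, so $\bar\beta(u)$ may be replaced by $\bar\beta(1/2,u)$ in $\Delta$. After this replacement, column $J$ of the matrix at $T_{zg}\bw$ is a polynomial in $z$ of degree $D_J$, where $D_J+1$ is the number of nonzero letters of $J$. Its leading coefficient is column $J$ of the matrix at $g$, and that matrix is the identity. The lemma follows with $D=\sum_JD_J$.
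\end{proof}

\section{Integration by parts formula}

We first work under an ellipticity assumption, which does not enter the constants.

\begin{proposition}\label{ibp}
Assume BFG on $E_\varepsilon$, and assume that $V_1,\dots,V_d$ span $\R^n$ at every point. Let $I_1,\dots,I_k\in\A_1$ and $\alpha=\|I_1\|+\dots+\|I_k\|$. For $x\in E_{\varepsilon/2}$ and $t>0$ there is a random variable $\Psi$ such that
\[
V_{[I_1]}\cdots V_{[I_k]}P_tf(x)=\E\big(f(X_t^x)\Psi\big),\qquad\|\Psi\|_{L^q}\le C(t\wedge1)^{-\alpha},
\]
for all $f\in C_b^\infty$ and $1\le q<\infty$. The constant depends only on $q,H,n,d,\varepsilon$, the words, the data $l$ and $\sup|\omega_I^J|$ of BFG, and the bounds on the $V_i$ and their derivatives.
\end{proposition}

\begin{proof}
\emph{Step 1: the chart.} Choose $\ell$ so that $\W$ contains $\A_1(l)$ and $I_1,\dots,I_k$, and let $Y=(V_{[J]})_{J\in\W}$. By the Jacobi identity, each bracket of two or more of the $V_i$ is a linear combination of fields $V_{[I]}$, $I\in\A_1$. By BFG it is bounded in $|\cdot|_Y$ on $E_\varepsilon$.

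For $J\in\W$ we now redefine $\omega_I^J=\delta_I^J$ if $I\in\W$, and $\omega_I^J=\langle V_{[I]},V_{[J]}\rangle_Y$ otherwise. Then $V_{[I]}=\sum_{J\in\W}\omega_I^JV_{[J]}$. By \eqref{lie}, all iterated derivatives of $\omega_I^J$ along $V_0$ and $Y$ are bounded on $E_\varepsilon$.

Apply Lemma \ref{chart} at $x$ to the frame $(V_0,Y)$, multiplied by a small constant so that $O\subset E_\varepsilon$. The fields $\hat V_i=\Phi^*V_i$ and the functions $\hat\omega_I^J=\omega_I^J\circ\Phi$ are bounded in every $C^N$, uniformly in $x$. We extend them from $\{|v|\le c_0/2\}$ to $\R^n$ by a fixed cutoff.

\emph{Step 2: a partition of unity.} Let $\epsilon_m=(t\wedge1)b^{-m-1}$ for $m\ge0$, where $b\ge2$ will be fixed in Step 3. Put $\Theta_m=\Theta(\bB^{(\epsilon_m)})$ and $\Delta_m=\Delta(\bB^{(\epsilon_m)})$. Take a smooth $\psi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$, and define
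\[
\psi_m=\psi(2^{-m}\Theta_m)\big(1-\psi(2^m\Delta_m)\big),\qquad\chi_m=\psi_m\prod_{i<m}(1-\psi_i).
\]
The variable $\chi_m$ and its derivatives along smooth paths vanish outside the event
\[
\Omega_m=\bigcap_{i<m}\big\{\Theta_i\ge2^i\ \text{ or }\ |\Delta_i|\le2^{1-i}\big\}.
\]
We claim that
\begin{equation}\label{rare}
\PP(\Omega_m)\le C_N2^{-Nm}\qquad\text{for every }N.
\end{equation}
Fix an integer $M$, and let $m\ge M$. Translate $\bB$ by $\sum_{i=m-M}^{m-1}z_ig^{[\epsilon_i]}$, with $z\in[0,1]^M$. The intervals $(\epsilon_i/2,\epsilon_i)$ are disjoint, so each $\Delta_i$ with $m-M\le i<m$ becomes a monic polynomial of degree $D$ in $z_i$ alone. Such a polynomial has modulus at most $\lambda$ only within distance $\lambda^{1/D}$ of a root. Integrating the second inequality of \eqref{cm} over $z$ gives
\[
\PP\big(|\Delta_i|\le2^{1-i}\text{ for }m-M\le i<m\big)^2\le C_M2^{-mM/D}.
\]
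Since $M$ is arbitrary and $\Theta(\bB)$ has all moments, \eqref{rare} follows. In particular $\sum_m\chi_m=1$ almost surely.

\emph{Step 3: replacing space derivatives by shifts.} Fix $m$, and write $\epsilon=\epsilon_m$, $\bw=\bB^{(\epsilon)}$ and $\hat V^\epsilon_{[I]}=\epsilon^{\|I\|}\hat V_{[I]}$. Let $\partial_K$ be the derivative along $h_K^{[\epsilon]}$, and let $\xi_K$ be the corresponding Gaussian variable in \eqref{gibp}. Let $\hat X$ solve the equation on $[0,1]$ with fields $\epsilon\hat V_0,\epsilon^H\hat V_1,\dots,\epsilon^H\hat V_d$ and driver $\bw$, started at $v$, where $|v|<c_0/4$. As in \cite{Ku,BOZ}, consider
\[
d\beta_I^J=-\sum_{i=0}^d\sum_{K\in\W}\epsilon^{\|I\ast i\|-\|K\|}\,\hat\omega_{I\ast i}^K(\hat X)\,\beta_K^J\,dw^i,\qquad\beta_I^J(0)=\delta_I^J,\qquad I,J\in\W.
\]
The terms with $I\ast i\in\W$ are those of \eqref{model}. The other coefficients are $O(\epsilon^\kappa)$ in every $C^N$, for some $\kappa\in(0,H]$ depending only on $\ell$ and $H$.

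We work on the event $\{\Theta_m<2^{m+2},\ |\Delta_m|>2^{-m-1}\}$, outside which $\chi_m$ and its derivatives vanish. There $\|\bw\|\le C\Lambda$, with $\Lambda=2^m$. Dilate the driver, time included, by $1/\Lambda$, and use the unknowns $\Lambda^{|I|-|J|}\beta_I^J$. The new driver has bounded norm, and the terms of \eqref{model} are unchanged. The other coefficients, and the fields of $\hat X$, are $O(\Lambda^\nu\epsilon^\kappa)$, where $\nu=1+\max_{J\in\W}|J|$. For large $b$ this is small for all $m$. Hence $\hat X$ stays in $\{|v|<c_0/2\}$,
\[
|\beta-\bar\beta|\le C\Lambda^{2\nu}\epsilon^\kappa,
\]
and $\beta$ and each of its iterated derivatives in $v$ and along the $\partial_K$ are $O(\Lambda^\nu)$. Set
\[
A_{KJ}=\sum_{i=1}^d\int_0^1\dot h^i_K(u)\beta_i^J(u)\,du.
\]
We fix $b$ so large that $|\det A-\Delta_m|\le C2^{Cm}b^{-\kappa(m+1)}\le2^{-m-2}$ for all $m$. Then $A^{-1}$ and each of its derivatives are bounded by $C2^{Cm}$, with $C$ depending on the order.

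By \eqref{var} and uniqueness for linear equations, $\hat{\mathbf J}_u^{-1}\hat V^\epsilon_{[I]}(\hat X_u)=\sum_J\beta_I^J(u)\hat V^\epsilon_{[J]}(v)$, and so
\[
\partial_K\hat X_1=\hat{\mathbf J}_1\sum_JA_{KJ}\hat V^\epsilon_{[J]}(v).
\]
Now $\phi(v)=f(X_t^{\Phi(v)})$ is a function of $\hat X_1$ and of the increments of $\bB$ over $[\epsilon,t]$, and the shifts do not change these increments. Therefore
\begin{equation}\label{swap}
\hat V^\epsilon_{[I]}\phi=\sum_K(A^{-1})_{IK}\,\partial_K\phi,\qquad I\in\W.
\end{equation}

\emph{Step 4: the weight.} Define
\[
\mathcal T_IF=\hat V^\epsilon_{[I]}F+\sum_K(\xi_K-\partial_K)\big((A^{-1})_{IK}F\big),\qquad\Psi_m=\mathcal T_{I_1}\cdots\mathcal T_{I_k}\chi_m.
\]
Applying \eqref{swap} and \eqref{gibp} $k$ times, we get
\[
\hat V_{[I_1]}\cdots\hat V_{[I_k]}\E(\chi_m\phi)=\epsilon_m^{-\alpha}\,\E(\Psi_m\phi).
\]
Under the translation by $\sum_Kz_Kh_K^{[\epsilon]}$, the variables $\Theta_i$ and $\Delta_i$ become polynomials in $z$ of bounded degree. By \eqref{cm} their values for $|z|\le1$ have moments bounded independently of $i$, $m$ and $t$. The same is then true of their coefficients. Hence $\|\Psi_m\|_{L^{2q}}\le C2^{Cm}$. Since $\Psi_m$ vanishes outside $\Omega_m$, \eqref{rare} gives $\|\Psi_m\|_{L^q}\le C_N2^{-Nm}$ for every $N$.

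The series $P_tf\circ\Phi=\sum_m\E(\chi_m\phi)$ can be differentiated term by term, by Section 2.3. So $\Psi=\sum_m\epsilon_m^{-\alpha}\Psi_m|_{v=0}$ has the required properties.
\end{proof}

\section{Regularization bounds}

\begin{proof}[Proof of Theorem \ref{direct}]
For $\eta\in(0,1]$, add to \eqref{sde} the vector fields $\eta\partial_1,\dots,\eta\partial_n$, driven by $n$ further independent fractional Brownian motions with parameter $H$. A bracket that contains one of the new fields is $O(\eta)$, so it is a combination of the new fields with bounded coefficients. Thus the enlarged system satisfies BFG on $E_\varepsilon$, uniformly in $\eta$.

By Proposition \ref{ibp} and H\"older's inequality, the corresponding operators $P_t^\eta$ satisfy \eqref{bound} with a constant independent of $\eta$. As $\eta\to0$, the functions $P^\eta_tf$ and $P_t^\eta|f|^p$ converge boundedly and pointwise to $P_tf$ and $P_t|f|^p$. So \eqref{bound} holds on $E_{\varepsilon/2}$ in the sense of distributions. Both sides are continuous in $x$, so it holds pointwise.
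\end{proof}

\begin{corollary}\label{generic}
The bounds \eqref{bound} hold uniformly on a neighborhood of $x$ if the $V_i$ are real analytic near $x$, or if the dimension of $\mathrm{span}\{V_{[I]}(y):I\in\A_1\}$ is constant for $y$ near $x$. For arbitrary $C_b^\infty$ vector fields, the points of the second kind form an open dense set.
\end{corollary}

\begin{proof}
The ring of analytic germs is Noetherian. So in the first case there is $l$ such that \eqref{fg} holds for $|I|=l+1$, with analytic coefficients, on a ball around $x$. Taking brackets gives \eqref{fg} for all $I$ on the same ball. In the second case, brackets that form a basis of the span at $x$ do so near $x$, which gives \eqref{fg} with continuous coefficients. In both cases BFG holds on a smaller ball. Finally, a bounded, integer valued, lower semicontinuous function is locally constant on an open dense set.
\end{proof}

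\begin{example}[BFG does not imply UFG]\label{ex1}
On $\R^3$ let $V_0=0$, $V_1=\partial_1$ and $V_2=a\,\partial_2$, where
\[
a(x)=e^{-1/x_3^2}\exp\big(\sin(1/x_3)\sin x_1\big)
\]
and $a=0$ for $x_3=0$. The nonzero brackets are $\pm(\partial_1^ka)\partial_2$, and $|\partial_1^ka|\le C_ka$. So BFG holds on $\R^3$ with $l=1$. Suppose that \eqref{fg} held near the origin with continuous coefficients. Then $\partial_1^la=\sum_{i<l}\omega_i\partial_1^ia$ for some $l$. Divide by $e^{-1/x_3^2}$, and let $x_3\to0$ along $\sin(1/x_3)=\nu$. All the functions $e^{\nu\sin x_1}$, $|\nu|\le1$, would solve one linear equation of order $l$ near $0$. This is impossible, since they are linearly independent.
\end{example}

\section{Necessity of finite generation}

In this section $V_0=0$, words have letters in $\{1,\dots,d\}$, and we assume (ii) of Theorem \ref{main}. We use only its consequence
\begin{equation}\label{hyp}
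|V_{[I]}P_tf(y)|\le C_It^{-H|I|}\|f\|_\infty,\qquad y\in E_\varepsilon,\ t\in(0,1].
\end{equation}

\subsection{Singular values and control balls}

Let $\mathbf V^k(y,r)$ be the matrix with columns $r^{|I|}V_{[I]}(y)$, $|I|\le k$. Let $G^k=\mathbf V^k(\mathbf V^k)^T$, and let $\sigma_1^k(y,r)\ge\dots\ge\sigma_n^k(y,r)\ge0$ be the square roots of the eigenvalues of $G^k$. They increase with $k$. For $0<r\le R\le1$, the min-max principle gives
\begin{gather}
|\sigma_i^k(y,r)-\sigma_i^k(y',r)|\le C_kr|y-y'|,\label{weyl}\\
(r/R)^k\sigma_i^k(y,R)\le\sigma_i^k(y,r)\le(r/R)\,\sigma_i^k(y,R).\label{scale}
\end{gather}
We shall also use an elementary fact on symmetric matrices, which follows by simultaneous diagonalization:
\begin{equation}\label{detcomp}
0<G\le G'\ \text{ and }\ \det G'\le C\det G\quad\Longrightarrow\quad G'\le CG.
\end{equation}

\begin{proposition}\label{sing}
For $0\le j\le n$ there are $s\ge1$, $\varepsilon>0$ and constants $C_k$ such that
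\begin{equation}\label{ind}
\sigma_i^k(y,r)\le C_k\sigma_i^s(y,r),\qquad i\le j,\ k\ge1,\ y\in E_\varepsilon,\ 0<r\le1.
\end{equation}
\end{proposition}

The proof is by induction on $j$ and is completed in Section 6.3. There is nothing to prove for $j=0$. From now on $j\ge1$, and we assume that \eqref{hyp} holds on $E_\varepsilon$ and that \eqref{ind} holds there for $i<j$. We set $L=s(s+7)$. Constants may depend on these data, but never on points or on the parameters $r,R,\delta,\eta$ below.

The control distance $\mathsf d(y,y')\in[0,\infty]$ is the infimum of $\int|\dot h|$ over the curves $\dot\zeta=\sum_iV_i(\zeta)\dot h^i$ from $y$ to $y'$. We call these curves horizontal, and $|\dot h|$ their speed. The open balls of $\mathsf d$ are denoted by $\Ball(y,r)$. The phrase ``within $\delta$ of'' always refers to the Euclidean distance. Let
\[
\Nb(y,r)=\Big\{e^Wy:\ W=\sum_{|J|\le s}u_Jr^{|J|}V_{[J]},\ |u|\le1\Big\}.
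\]

Fix a small constant $r_*>0$. A triple $(y,r,\delta)$ is \emph{admissible} if $y\in E_{3\varepsilon/4}$, $0<r,\delta\le r_*$, and
\[
\sigma_j^L(\cdot,r)\le\delta\quad\text{on }\Nb(y,r).
\]
Its frame $Y$ consists of the $r^{|J|}V_{[J]}$, $|J|\le s$, and of $\delta\partial_1,\dots,\delta\partial_n$.

Let us check that Lemma \ref{chart} applies to this frame at $y$, with $N=s+5$ and uniform constants. The points $e^{u\cdot Y}y$, $|u|\le1$, are within $2\delta$ of $\Nb(y,r)$. By \eqref{weyl}, $\sigma_j^L(\cdot,r)\le2\delta$ at these points. The induction hypothesis then gives $\det(G^L+\delta^2)\le C\det(G^s+\delta^2)$. By \eqref{detcomp}, the fields $r^{|I|}V_{[I]}$, $|I|\le L$, are bounded in $|\cdot|_Y$. A bracket that contains some $\delta\partial_a$ is $O(\delta)$, so it is bounded as well.

Let $\Phi$ be the resulting chart. For a small constant $c_1\le c_0/2$ we define the open set
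\[
S(y,r,\delta)=\Phi(\{|v|<c_1\}).
\]
We write $\pi_r(y',\bw)$ for the solution at time $1$ of the equation with fields $rV_1,\dots,rV_d$, driver $\bw$ and starting point $y'$.

\begin{lemma}\label{local}
There are constants $c_1,c_2,\theta\in(0,1)$ and a finite set $\mathcal F\subset\D(0,1)$ with the following properties, for every admissible triple $(y,r,\delta)$ and $S=S(y,r,\delta)$.
\begin{enumerate}
\item[(a)] If $y_1,y_2\in S$, there is a vector $e=u\cdot Y(y)$, with $|u|\le C$, such that $|y_2-y_1-e|\le|e|/20$.
\item[(b)] For each $a>0$ there is a constant $a'>0$ such that, if $|v_1|,|v_2|<c_1$ and $|v_1-v_2|\le a'$, then $\Phi(v_2)$ is within $\delta$ of a point of $\Ball(\Phi(v_1),ar)$.
\item[(c)] If $y_1$ is within $\theta\delta$ of a point of $\Ball(y,\theta r)$ and $\|\bw\|\le c_2$, then $\pi_r(y_1,\bw)\in S$.
\item[(d)] If $y_1,y_2\in\Ball(y,2\theta r)$, there is $h\in\mathcal F$ such that, whenever $\|\bw\|\le c_2$, the point $\pi_r(y_1,T_h\bw)$ is within $\delta$ of a point of $\Ball(y_2,\theta r)$.
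\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $y_i=\Phi(v_i)$. For small $c_1$, the inverse function theorem in the chart gives $v_2=e^{u'\cdot\hat Y}v_1$ with $|u'|\le1$. So $y_2=e^{u'\cdot Y}y_1$. The fields of $Y$ have Lipschitz constants $O(r)$. Hence
\[
y_2-y_1=(\mathrm{Id}+O(r))\,u'\cdot Y(y_1)=(\mathrm{Id}+O(r))\,u'\cdot Y^\sharp(v_1).
\]
Take $e=u'\cdot Y^\sharp(v_1)$, and use statement 3 of Lemma \ref{chart}.

(b) This is the usual ball-box argument. Let $\rho=|v_2-v_1|$ and write $v_2-v_1=u\cdot\hat Y(v_1)$ with $|u|\le2\rho$. By Chow's theorem in the free nilpotent group and scaling \cite[Chapter 7]{FV}, there is a path of length at most $C\rho^{1/s}$ with step $s$ signature $\exp(\sum_{|J|\le s}u_Je_{[J]})$. Here $e_{[J]}$ is the bracket of basis vectors indexed by $J$. Starting from $v_1$, drive the pullbacks of the $rV_i$ by this path. Then follow the pullback of $\sum_au_a\delta\partial_a$ for unit time. By Taylor's formula we arrive at $v_2+O(\rho^{1+1/s})$.

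For small $\rho$, repeating this step gives a curve from $v_1$ to $v_2$. Its image consists of horizontal pieces of total length at most $C\rho^{1/s}r$, and of translations of total length at most $C\rho\delta$. The flows along the horizontal part are $2$-Lipschitz. So omitting the translations moves the endpoint by at most $C\rho\delta$.

(c) For small $\theta$, any curve $\dot\zeta=u(\cdot)\cdot Y(\zeta)$ from $y$ with $\int|u|\le6\theta$ lifts to $\{|v|<c_1/2\}$. Hence $y_1=\Phi(v_1)$ with $|v_1|<c_1/2$. In the chart, the solution driven by $\bw$ moves by at most $Cc_2$.

(d) Lift to the chart a horizontal curve from $y$ to $y_1$ of length less than $2\theta r$, and then one from $y_1$ to $y_2$ of length less than $4\theta r$. Let $v_1$ and $v_2$ be the endpoints. The second lift is driven, along the pullbacks of the $rV_i$, by a $4\theta$-Lipschitz path on $[0,1]$. These paths form a compact set in the $3/4$-H\"older norm, in which the elements of $\D(0,1)$ are dense. Choose for $\mathcal F$ a sufficiently fine finite net, and then take $c_2$ small. By Section 2.3, for a suitable $h\in\mathcal F$ the solution in the chart started at $v_1$ and driven by $T_h\bw$ stays in $\{|v|<c_1\}$. It ends within $a'$ of $v_2$, where $a'$ is given by (b) for $a=\theta$. We conclude by (b).
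\end{proof}

Let $x\in E_{\varepsilon/2}$ and $0<R\le R_0$, where $R_0$ is a small constant. The quantity that will turn out to be doubling is
\[
m(x,R)=\sup_{y\in\Ball(x,R)}\sigma_j^L(y,R).
\]
We have $\sigma_1^L(\cdot,R)\le C_0R$ for some constant $C_0>0$. In the next two lemmas, $m$ is any positive number with $m(x,R)\le m\le C_0R$. The \emph{depth} of $y\in\Ball(x,R)$ is $\rho(y)=R-\mathsf d(x,y)$.

\begin{lemma}\label{whitney}
There is a constant $K_0\ge1$ such that $\sigma_j^L(\cdot,r)\le2mr/R$ on $\Nb(y,r)$ whenever $y\in\Ball(x,R)$ and $0<r\le\rho(y)/K_0$.
\end{lemma}

\begin{proof}
Let $K_0=2N_0$, with an integer $N_0$ to be chosen. Let $\delta^*$ be the supremum of $\sigma_j^L(\cdot,R)$ over all the sets $\Nb(y,r)$ of the statement. By \eqref{scale} it suffices to prove $\delta^*\le2m$, and we may assume $\delta^*>0$. All the corresponding triples $(y,r,\delta^*)$ are admissible.

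Let $e^Wy\in\Nb(y,r)$. If $\rho(y')\ge\rho(y)/2$, then $(y',r/2,\delta^*)$ is admissible, and in its chart $e^{W/N_0}y'=\Phi(v)$ with $|v|\le C/N_0$. We fix $N_0$ so large that, by Lemma \ref{local}(b), $e^{W/N_0}y'$ is within $\delta^*$ of a point of $\Ball(y',r)$.

Apply this $N_0$ times, starting from $y$. The depth stays at least $\rho(y)-N_0r\ge\rho(y)/2$. The maps $e^{\lambda W}$, $0\le\lambda\le1$, are $2$-Lipschitz, so $e^Wy$ is within $2N_0\delta^*$ of $\Ball(x,R)$. By \eqref{weyl}, $\delta^*\le m+CR\delta^*$. This proves the lemma for small $R_0$.
\end{proof}

\subsection{Moving away from the boundary of a ball}

We have no control of $\sigma_j^L$ by $m$ outside $\Ball(x,R)$. The next lemma lets us avoid that region at a polynomial cost in probability.

\begin{lemma}\label{steer}
There are constants $c,C>0$ and $A\ge1$ with the following property. Let $0<\eta\le1$ and $z\in\Ball(x,R)$ with $\rho(z)\ge\eta R$. There are a time $t$, with $c\eta^{1/2}R\le t^H\le\eta^{1/2}R$, and an admissible triple $(y,r,\delta)$, with $\delta\le Cm$, such that
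\[
\PP\big(X_t^z\in S(y,r,\delta)\big)\ge c\,\eta^A.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a chain of charts.} Let $\zeta$ be a horizontal curve of unit speed from $z$ to $x$, of length less than $R-\eta R/2$, which stays at $x$ afterwards. Then $\rho(\zeta(a))\ge\min(R,\eta R/2+a)$. Put
\[
b=1+\frac\theta{K_0},\qquad r_i=\frac{\eta R}{2K_0}\,b^i,\qquad y_i=\zeta\big(K_0(r_i-r_0)\big),\qquad\delta_i=\frac{2mr_i}R,
\]
and let $M\ge0$ be the largest integer with $b^M\le\eta^{-1/2}$. For $i\le M$ we have $\mathsf d(y_i,y_{i+1})\le\theta r_i$ and $\rho(y_i)\ge K_0r_i$. By Lemma \ref{whitney}, the triples $(y_i,r_i,\delta_i)$ are admissible.

\emph{Step 2: intervals on which the noise is small.} Let $t_i=(r_i/K_1)^{1/H}$ and $t=t_M$, where $K_1\ge b$ is a constant. Let $Z_i=\|\bB^{(t_i)}\|$. For $i<M$ define
\[
n_i=1+\big\lfloor(Z_{i+1}/c_2)^{1/\gamma}\big\rfloor,\qquad\ell_i=\frac{t_{i+1}-t_i}{n_i},\qquad\tau_0=0,\quad\tau_{i+1}=\tau_i+\ell_i\le t_{i+1}.
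\]
All the $Z_i$ have the law of $\|\bB\|$. By Markov's inequality we can fix $K_1$ and $K_2$ so that the event
\[
\Gamma=\Big\{Z_M\le c_2K_1,\ \ \sum_{i<M}n_i^2\le K_2M\Big\}
\]
has probability at least $1/2$.

Set $\tau_{M+1}=t$. For $i\le M$, let $\bw_i$ be the restriction of $\bB$ to $[\tau_i,\tau_{i+1}]$, reparametrized affinely by $[0,1]$ and dilated by $1/r_i$. For $i<M$,
\[
\|\bw_i\|\le r_i^{-1}t_{i+1}^HZ_{i+1}(\ell_i/t_{i+1})^\gamma\le Z_{i+1}n_i^{-\gamma}\le c_2.
\]
On $\Gamma$ we also have $\|\bw_M\|\le Z_M/K_1\le c_2$.

\emph{Step 3: steering.} Fix a sample path in $\Gamma$, and let $z_0=z=y_0$. Given $z_i\in\Ball(y_i,\theta r_i)$ with $i<M$, Lemma \ref{local}(d) provides $h_i\in\mathcal F$ and $z_{i+1}\in\Ball(y_{i+1},\theta r_i)$ such that
\[
|\pi_{r_i}(z_i,T_{h_i}\bw_i)-z_{i+1}|\le\delta_i.
\]
Extend the $h_i$ by $0$ to negative times and put
\[
h=\sum_{i<M}r_i\,h_i\Big(\frac{\cdot-\tau_i}{\ell_i}\Big).
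\]
The map $\pi_{r_i}(\cdot,T_{h_i}\bw_i)$ is $(1+Cr_i)$-Lipschitz, and $r_i$ and $\delta_i$ are geometric sequences. So the solution started at $z$ and driven by $T_h\bB$ is, at time $\tau_M$, within $C_1\delta_M$ of $z_M$, for a constant $C_1\ge1$. By Lemma \ref{local}(c), at time $t$ it belongs to the deterministic set
\[
S=S(y_M,r_M,C_1\delta_M/\theta).
\]

\emph{Step 4: the cost.} On $\Gamma$ the sequence $(n_i)$ takes at most $2^{K_2M}$ values. So the random path $h$ takes at most $e^{CM}$ values. For each of them,
\[
\big|\widehat{\dot h}(\xi)\big|^2\le C\Big(\sum_ir_i(1+\ell_i|\xi|)^{-2}\Big)^2\le C\sum_ir_i^2(1+\ell_i|\xi|)^{-2},
\]
where we used $\sum_{i'\le i}r_{i'}\le Cr_i$. Since $H<1$, \eqref{cmnorm} gives
\[
\|h\|_{CM}^2\le C\sum_ir_i^2\ell_i^{-2H}\le C\sum_in_i^{2H}\le CM.
\]
For at least one of these values of $h$, the solution driven by $T_h\bB$ lies in $S$ at time $t$ with probability at least $e^{-CM}/2$. This value is deterministic, so \eqref{cm} gives $\PP(X_t^z\in S)\ge e^{-C'M}/4$. Since $M\le C\log(1/\eta)$, the lemma follows.
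\end{proof}

The next proposition is the only place where \eqref{hyp} is used. What matters is that the exponent of $1/\eta$ grows like $k/2$ and not like $k$.

\begin{proposition}\label{key}
If $0<\eta\le1$, $z\in\Ball(x,R)$ and $\rho(z)\ge\eta R$, then for every $k$
\[
\sigma_j^k(z,R)\le C_k\,\eta^{-k/2-2A}\,m(x,R).
\]
\end{proposition}

\begin{proof}
Take $m$, $t$ and $S=S(y,r,\delta)$ as in Lemma \ref{steer}, and put $p=c\eta^A$. Let $\Gamma_0$ be the event that $\|\partial_{x'}X_t^{x'}-\mathrm{Id}\|\le1/20$ for all $x'\in\R^n$. It occurs when $t^H\|\bB^{(t)}\|$ is smaller than a constant. Hence, for small $R_0$,
\[
\PP(\Gamma_0^c)\le Ct^{2AH}\le CR^{2A}\eta^A\le p/4.
\]

Let $\sigma=\sigma_j^k(z,t^H)$. By \eqref{scale} we may assume $\sigma>0$. Let $Y$ be the frame of $(y,r,\delta)$. Choose a unit vector $\mathbf n$ in the span of the first $j$ eigenvectors of $G^k(z,t^H)$ that is orthogonal to the first $j-1$ eigenvectors of $G^s(y,r)$. The first property gives
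\[
\sigma\mathbf n=W(z),\qquad W=\sum_{|I|\le k}a_It^{H|I|}V_{[I]},\qquad|a|\le1.
\]
The second property, with $\sigma_j^s(y,r)\le\delta$, gives
\begin{equation}\label{thin}
|\langle u\cdot Y(y),\mathbf n\rangle|\le2\delta|u|\qquad\text{for all }u.
\end{equation}

Let $z_\lambda=e^{\lambda W}z$ for $0\le\lambda\le\lambda_0=c_kp$, where $c_k$ is small. This curve stays in $E_\varepsilon$, and $|W(z_\lambda)-\sigma\mathbf n|\le\sigma/20$. Since $S$ is open, $\mathbf 1_S$ is an increasing limit of $C_b^\infty$ functions with values in $[0,1]$. So \eqref{hyp} gives
\[
\PP(X_t^{z_\lambda}\in S)\ge p-C_k\lambda\ge p/2.
\]
By Fubini's theorem, for some sample path in $\Gamma_0$ the set $\{\lambda\le\lambda_0:X_t^{z_\lambda}\in S\}$ has measure at least $\lambda_0p/4$. It contains two points $\lambda$ and $\lambda+\mu$ with $\mu\ge c_kp^2/5$.

Let $e$ be the vector that Lemma \ref{local}(a) associates with $y_1=X_t^{z_\lambda}$ and $y_2=X_t^{z_{\lambda+\mu}}$. In the list
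\[
\mu\sigma\mathbf n,\qquad z_{\lambda+\mu}-z_\lambda,\qquad y_2-y_1,\qquad e,
\]
each vector differs from the preceding one by a relative error of at most $1/19$. Hence $\langle e,\mathbf n\rangle\ge\mu\sigma/2$. By \eqref{thin}, $\sigma\le C_kp^{-2}\delta\le C_k\eta^{-2A}m$. Finally, \eqref{scale} and $t^H\ge c\eta^{1/2}R$ give $\sigma_j^k(z,R)\le C_k\eta^{-k/2}\sigma$. It remains to let $m$ decrease to $m(x,R)$.
\end{proof}

\subsection{Doubling and the end of the proof}

\begin{proof}[Proof of Proposition \ref{sing}]
We now write $m=m(x,R)$. Let $\Pi_i^k(y)=\sigma_1^k(y,R)\cdots\sigma_i^k(y,R)$, with $\Pi_0^k=1$. This is the operator norm of the matrix of $i\times i$ minors of $\mathbf V^k(y,R)$. We have
\[
\partial V_{[I]}\,V_a=\partial V_a\,V_{[I]}-V_{[I\ast a]}.
\]
So, along a horizontal curve $\zeta$ of speed at most $R$, the derivative of such a minor is a combination, with bounded coefficients, of $i\times i$ minors of $\mathbf V^{k+1}(\zeta,R)$. Hence, almost everywhere,
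\begin{equation}\label{minor}
\Big|\frac d{du}\Pi_i^k(\zeta(u))\Big|\le C_k\Pi_i^{k+1}(\zeta(u)).
\end{equation}

Take first $i=j-1$. By the induction hypothesis and Gronwall's lemma, for each $k\ge s$ the function $\Pi_{j-1}^k$ is comparable on $\Ball(x,R)$ to the number $\Pi=\Pi_{j-1}^s(x)$. If $\Pi=0$, all the $\sigma_j^k$ vanish on this ball, and \eqref{doubling} and \eqref{final} below are trivial. Otherwise let $F_k=\Pi_j^k/\Pi$. These functions increase with $k$. For $k\ge s$, $F_k$ is comparable to $\sigma_j^k(\cdot,R)$ on $\Ball(x,R)$. In particular, Proposition \ref{key} with $\eta=1$ gives
\begin{equation}\label{center}
F_k(x)\le C_km.
\end{equation}

Let $0<\tau\le1$ and $y\in\Ball(x,\tau R)$. Join $x$ to $y$ by a horizontal curve $\zeta:[0,\tau]\to\R^n$ of constant speed less than $R$. Then $\rho(\zeta(u))\ge(1-u)R$. Integrating \eqref{minor} $N$ times and using Proposition \ref{key}, we get for $k\ge s$
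\begin{equation}\label{taylor}
F_k(y)\le C_{k,N}F_{k+N}(x)+C_{k,N}\,m\int_0^\tau(\tau-u)^{N-1}(1-u)^{-(k+N)/2-2A}\,du.
\end{equation}
We use this inequality twice.

First take $\tau=1$, $k=L+1$ and $N\ge L+3+4A$. The integral is at most $1$. With \eqref{center}, we find that $F_{L+1}\le Cm$ on the whole ball $\Ball(x,R)$. Choose $y$ in this ball with $F_L(y)\ge cm$. By \eqref{minor}, $F_L\circ\zeta$ is $Cm$-Lipschitz on $[0,1]$. So $F_L(\zeta(u_0))\ge cm/2$ for a constant $u_0\in(0,1)$. In view of \eqref{scale}, this is the doubling inequality
\begin{equation}\label{doubling}
m(x,R)\le C\,m(x,u_0R).
\end{equation}
It holds for all $R\le R_0$. By iteration, there is a constant $Q$ such that
\[
m(x,\tau R)\ge\tau^Qm(x,R),\qquad\tau=u_0,u_0^2,\dots
\]

Next take $k=L$ and $N>Q$ in \eqref{taylor}. For such $\tau\le1/2$,
\[
\tau^Qm\le m(x,\tau R)\le C\sup_{\Ball(x,\tau R)}F_L\le CF_{L+N}(x)+C\tau^Nm.
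\]
Fix $\tau$ so small that $C\tau^N\le\tau^Q/2$. Then $m\le CF_{L+N}(x)$, and \eqref{center} yields
\begin{equation}\label{final}
\sigma_j^k(x,R)\le C_k\,\sigma_j^{L+N}(x,R),\qquad k\ge1,\ x\in E_{\varepsilon/2},\ R\le R_0.
\end{equation}
By \eqref{scale} this extends to $R\le1$. Thus \eqref{ind} holds for $i\le j$, with $L+N$ and $\varepsilon/2$ in place of $s$ and $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
That (i) implies (ii) is a case of Theorem \ref{direct}. Assume (ii), and apply Proposition \ref{sing} with $j=n$ and $r=1$. On $E_\varepsilon$ we get $\det(G^k+\delta^2)\le C_k\det(G^s+\delta^2)$ for all $\delta>0$. Using \eqref{detcomp} and letting $\delta\to0$, we find $G^k\le C_kG^s$. Therefore, for $|I|\le k$ and $y\in E_\varepsilon$,
\[
\langle\xi,V_{[I]}(y)\rangle^2\le C_k\sum_{|J|\le s}\langle\xi,V_{[J]}(y)\rangle^2,\qquad\xi\in\R^n.
\]
By duality, $V_{[I]}(y)=\sum_{|J|\le s}\omega_I^J(y)V_{[J]}(y)$ with $\sum_J\omega_I^J(y)^2\le C_k$. This is BFG with $l=s$.
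\end{proof}

\begin{example}[Failure of the bounds]\label{ex2}
On $\R^2$ let $V_0=0$, $V_1=\partial_1$ and $V_2=a(x_1)\partial_2$, with $a(u)=e^{-1/u^2}$. Near $0$, $|a^{(k)}(u)|$ is comparable to $|u|^{-3k}a(u)$, so BFG fails on every neighborhood of the origin. By Theorem \ref{main}, so does property (ii), for every $H\in(1/4,1)$.
\end{example}

\begin{example}[No converse with a drift]\label{ex3}
On $\R^2$ let $V_0=\partial_1$ and $V_1=a(x_1)\partial_2$, with $a(u)=e^{-1/u}\mathbf 1_{u>0}$. The nonzero fields $V_{[I]}$, $I\in\A_1$, are $\pm a^{(k)}(x_1)\partial_2$, with $\|I\|=H+k$. Again BFG fails near the origin.

The first component of $X_t^x$ is $x_1+t$. The second is $x_2$ plus a centered Gaussian variable, whose standard deviation we call $\sigma$. Let $\tau=t\wedge1$. Testing against $h^{[\tau]}$, for a fixed nonzero nondecreasing $h\in\D(1/2,1)$, gives $\sigma\ge c\tau^Ha(x_1+\tau/2)$. For $0<u\le1$,
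\[
\tau^k|a^{(k)}(u)|\le C_k(\tau/u^2)^ka(u)\le C_k'\,e^{\min(\tau,u)/(3u^2)}a(u)\le C_k'\,a(u+\tau/2).
\]
So $|a^{(k)}(x_1)|\le C_k\tau^{-H-k}\sigma$ for $x_1\le1$. Each derivative of $P_tf$ in $x_2$ costs a factor $1/\sigma$, and all the fields $V_{[I]}$ vanish where $\sigma=0$. Hence all the bounds \eqref{bound} hold near the origin.
\end{example}

\begin{thebibliography}{99}

\bibitem{BH} F. Baudoin and M. Hairer, A version of H\"ormander's theorem for the fractional Brownian motion, \emph{Probab. Theory Related Fields} 139 (2007).

\bibitem{BOZ} F. Baudoin, C. Ouyang and X. Zhang, Smoothing effect of rough differential equations driven by fractional Brownian motions, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016); arXiv:1304.4838.

\bibitem{CF} T. Cass and P. Friz, Densities for rough differential equations under H\"ormander's condition, \emph{Ann. of Math.} 171 (2010).

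\bibitem{CHLT} T. Cass, M. Hairer, C. Litterer and S. Tindel, Smoothness of the density for solutions to Gaussian rough differential equations, \emph{Ann. Probab.} 43 (2015).

\bibitem{CLL} T. Cass, C. Litterer and T. Lyons, Integrability and tail estimates for Gaussian rough differential equations, \emph{Ann. Probab.} 41 (2013).

\bibitem{CQ} L. Coutin and Z. Qian, Stochastic analysis, rough path analysis and fractional Brownian motions, \emph{Probab. Theory Related Fields} 122 (2002).

\bibitem{CO} D. Crisan and M. Ottobre, Pointwise gradient bounds for degenerate semigroups (of UFG type), arXiv:1606.01027.

\bibitem{ERS} A. F. M. ter Elst, D. W. Robinson and A. Sikora, Riesz transforms and Lie groups of polynomial growth, \emph{J. Funct. Anal.} 162 (1999).

\bibitem{FV} P. Friz and N. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

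\bibitem{GOT} X. Geng, C. Ouyang and S. Tindel, Precise local estimates for differential equations driven by fractional Brownian motion: hypoelliptic case, arXiv:2008.01229.

\bibitem{HP} M. Hairer and N. S. Pillai, Regularity of laws and ergodicity of hypoelliptic SDEs driven by rough paths, \emph{Ann. Probab.} 41 (2013).

\bibitem{IN} Y. Inahama and N. Naganuma, Asymptotic expansion of the density for hypoelliptic rough differential equation, arXiv:1902.05219.

\bibitem{Ku} S. Kusuoka, Malliavin calculus revisited, \emph{J. Math. Sci. Univ. Tokyo} 10 (2003), 261--277.

\bibitem{KS} S. Kusuoka and D. Stroock, Applications of the Malliavin calculus, III, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 34 (1987).

\bibitem{MM} A. Montanari and D. Morbidelli, Almost exponential maps and integrability results for a class of horizontally regular vector fields, arXiv:1201.5228.

\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger, Balls and metrics defined by vector fields I: basic properties, \emph{Acta Math.} 155 (1985).

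\bibitem{SS} B. Stovall and B. Street, Coordinates adapted to vector fields: canonical coordinates, arXiv:1709.04528.

\bibitem{TW} T. Tao and J. Wright, $L^p$ improving bounds for averages along curves, \emph{J. Amer. Math. Soc.} 16 (2003).

\end{thebibliography}

\end{document}
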